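\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Topological Rigidity for Degenerate Kleinian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the topology of a limit set can determine an ending lamination.
Let $G$ be a finitely generated Kleinian group whose limit set is homeomorphic
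to a circle packing with connected nerve. We prove that $G$ has finite index in
the homeomorphism group of its limit set, and that every homeomorphism between
two round limit sets of this kind is M\"obius or anti-M\"obius. Earlier results
of this type require geometric finiteness. As an application, two degenerate
groups on the boundary of the Maskit slice have homeomorphic limit sets if and
only if the slopes of their ending laminations agree up to sign and an integer.
In particular, limit sets of finitely generated Kleinian groups have continuum
many homeomorphism types.
\end{abstract}

\subjclass[2020]{30F40, 57K32 (Primary); 52C26, 20F67 (Secondary)}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finitely generated Kleinian group with limit set
$\Lambda_G\subset S^2$. If $G$ is geometrically finite, the homeomorphism type of
$\Lambda_G$ depends only on the abstract group and its parabolic subgroups
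\cite{Floyd,Tukia}, so only countably many types occur. A degenerate end carries
a further invariant, its ending lamination, which has continuum many possible
values. This lamination is visible in the action of $G$ on $\Lambda_G$
\cite{Mj17}, but it need not leave any trace on the space itself. All doubly
degenerate groups have limit set $S^2$, and all Sierpi\'nski carpets are
homeomorphic \cite{Whyburn}. We consider the following.

\begin{qn}\label{question}
Do limit sets of finitely generated Kleinian groups have uncountably many
homeomorphism types? Can the homeomorphism type of $\Lambda_G$ determine an ending
lamination? Can a geometrically infinite group $G$ have finite index in
$\Homeo(\Lambda_G)$?
\end{qn}

A group with the last property is called {\bf virtually topologically rigid}; the
notion goes back to Kapovich and Kleiner \cite{KK}. Kleinian examples were found by
Lodge, Lyubich, Merenkov and Mukherjee \cite{LLMM} and by Luo and Zhang \cite{LZ}.
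Ha\"issinsky and Luo \cite{HL} recently proved that a non-elementary geometrically
finite group is virtually topologically rigid exactly when its limit set is
homeomorphic to a Schottky set containing no carpet. All of these results concern
geometrically finite groups. We answer the three parts of Question \ref{question}
affirmatively.

Some terminology is needed first. A {\bf Schottky set} $X$ is the complement in
$S^2$ of a union of at least three pairwise disjoint open round discs. Its
{\bf nerve} is the graph with a vertex for each disc and an edge for each tangency.
A {\bf cluster} is a component of the nerve. A cluster is {\bf dense} if the boundary
circles of its discs have dense union in $X$, and $X$ is {\bf chained} if it has a
dense cluster. For example, a nowhere dense Schottky set with connected nerve is
chained. Our main result is the following.

\medskip
\noindent{\bf Theorems \ref{index} and \ref{main}.} {\it Let $G$ be a finitely
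generated Kleinian group whose limit set is homeomorphic to a chained Schottky set.
Then $G$ has finite index in $\Homeo(\Lambda_G)$.

Let $G'$ be any finitely generated Kleinian group and
$f:\Lambda_G\to\Lambda_{G'}$ any homeomorphism. Then $f$ conjugates a finite index
subgroup of $G$ to a finite index subgroup of $G'$, and extends to a quasiconformal
or anti-quasiconformal homeomorphism of $S^2$. If both limit sets are Schottky sets,
then $f$ is the restriction of a M\"obius or anti-M\"obius transformation.}
\medskip

No equivariance or regularity is assumed of $f$, and $G$ may have degenerate ends
of unbounded geometry, cusps of either rank, and torsion.

The simplest degenerate examples are the groups
$G_\mu=\langle z\mapsto z+2,\ z\mapsto \mu+1/z\rangle$, where $\mu$ is a point of the
boundary of the Maskit slice other than a cusp. Such a group has an ending
lamination on the punctured torus, of irrational slope $\nu(\mu)$, and every
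irrational slope occurs. Write $\Lambda_\mu$ for its limit set.

\medskip
\noindent{\bf Theorem \ref{maskit}.} {\it The spaces $\Lambda_\mu$ and
$\Lambda_{\mu'}$ are homeomorphic if and only if
$\nu(\mu')\equiv\pm\nu(\mu)\pmod 1$. The group $\Homeo(\Lambda_\mu)$ is generated by
$G_\mu$ and the involution $z\mapsto\mu-z$.}
\medskip

Thus two-generator groups already give continuum many homeomorphism types. So do
the Kleinian surface groups of each topological type other than the thrice-punctured
sphere (Theorem \ref{surfaces}).

In the degenerate examples the nerve is a tree. It has no cycles, and its
combinatorics carries no information about the group. The information lies in the
way infinite chains of discs come together in the limit. There are three ingredients
in extracting it.
\begin{enumerate}
\item[a)] Chains of discs that move straight away from a given disc shrink
uniformly (Corollary \ref{tails}). We deduce this from Mj's theorem on
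Cannon--Thurston maps \cite{Mj14,Mj17} and an estimate of Floyd \cite{Floyd}.
\item[b)] Following all such chains through a given point of tangency sweeps out a
continuum, which we call a shadow. Shadows are defined by the topology alone, and
their diameters tend to zero (Proposition \ref{null}).
\item[c)] The pattern in which shadows meet defines a connected graph on the
boundary of each disc, finite modulo the stabilizer of the disc
(Proposition \ref{graph}). It plays a role like that of the Whitehead graphs in the
work of Otal \cite{Otal} and Cashen and Macura \cite{CM} on free groups.
\end{enumerate}

\begin{remark}
We claim no novelty in the geometrically finite case, where \cite{HL} goes further
and also treats Schottky sets without a dense cluster. We do not treat such sets for
geometrically infinite groups; see the Problem at the end of the paper. Our proof
does not use the results of \cite{HL}.
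\end{remark}

\subsection{Outline of the Paper and Plan of Proof}
Section \ref{prelim} contains the plane topology we need and the theorems we quote.
In Section \ref{discs} we show that points of tangency are parabolic, and reduce to
the case in which $G$ preserves a dense cluster. Shadows are constructed in Section
\ref{shadows}.

The main argument is in Section \ref{rigidity}. We first work with a single disc,
and show that an orientation preserving homeomorphism fixing an oriented edge of its
graph is the identity on its boundary. We then show that this property passes across
a point of tangency, and hence to the whole limit set. So a finite index subgroup of
$\Homeo(\Lambda_G)$ acts freely on a set on which $G$ has finitely many orbits. This
gives Theorem \ref{index}. Theorem \ref{main} then follows from known rigidity
theorems. The applications are in Section \ref{applications}.

\section{Preliminaries}\label{prelim}

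Diameters are measured in the chordal metric unless otherwise stated. An indexed
family of sets is {\bf null} if for each $\epsilon>0$ only finitely many indices
give a set of diameter greater than $\epsilon$.

\subsection{Schottky Sets}
The discs of a Schottky set form a null family, since they are round and disjoint.
Two of them have at most one common boundary point, and three have none. The next
lemma is elementary; compare \cite{BKM}.

\begin{lemma}\label{plane}
Let $X$ be a Schottky set.
\begin{enumerate}
\item The sets $X\setminus\partial D$ and $X\setminus\{p\}$ are connected, for every
disc $D$ of $X$ and every $p\in X$.
\item Every embedding $h:X\to S^2$ extends to a homeomorphism of $S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Normalize so that $D$ is the exterior of the closed unit disc, or so that
$p=\infty$. Join two points of the set in question by a Euclidean segment. Each disc
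$E$ that meets the segment does so in an interval with endpoints on $\partial E$.
The circle $\partial E$ contains at most one of the removed points, so the interval
can be replaced by an arc of $\partial E$ avoiding them. Since the discs form a null
family, the result of all these replacements is a path.

(2) By (1), the set $h(X\setminus\partial D)$ lies on one side of the Jordan curve
$h(\partial D)$. The other side $U_D$ is a component of $S^2\setminus h(X)$, and
distinct discs give distinct components. The curves $h(\partial D)$ form a null
family. When such a curve is small enough, its large side meets $h(X)$, so $U_D$ is
its small side. Hence the $U_D$ form a null family. Extend $h$ by arbitrary
homeomorphisms $\overline D\to\overline{U_D}$ with the given boundary values. This
gives a continuous injection $S^2\to S^2$, which is a homeomorphism.
\end{proof}

Call a subset of $S^2$ a {\bf packing} if it is homeomorphic to a Schottky set. By
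Lemma \ref{plane}(2), its complementary components are Jordan domains, which we still
call {\bf discs}, and all the properties above hold for them. A common boundary point
of two discs is a {\bf contact point}. Nerves, clusters and chained packings are
defined as before.

A homeomorphism between packings extends to $S^2$, so it induces an isomorphism of
nerves. Whether the extension preserves orientation is determined by the original
map. By the proof of Lemma \ref{plane}(2), the extension to each closed disc may be
chosen arbitrarily.

\subsection{Cannon--Thurston Maps and Rigidity}
Let $G$ be a finitely generated, torsion-free, non-elementary Kleinian group. It has
{\bf incompressible ends} if the boundary of a relative compact core is
incompressible away from the cusps. This holds if $G$ has no non-trivial
decomposition $A*B$ in which every parabolic element is conjugate into a factor
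\cite{Bonahon}. We quote three results.

\begin{theorem}[Mj \cite{Mj14,Mj17}]\label{ct}
Suppose that $G$ has incompressible ends and $\Lambda_G\ne S^2$. There are a
geometrically finite Kleinian group $G_0$ with $\Lambda_{G_0}\ne S^2$, an isomorphism
$g\mapsto g_0$ from $G$ to $G_0$ such that $g_0$ is parabolic exactly when $g$ is,
and a continuous map $\phi:\Lambda_{G_0}\to\Lambda_G$ with
$\phi\circ g_0=g\circ\phi$ for all $g\in G$.
\end{theorem}

The group $G_0$ comes from Thurston's hyperbolization theorem for pared manifolds
\cite{Morgan}. The existence of $\phi$ is proved in \cite{Mj17} whenever the
degenerate ends have bi-Lipschitz models, and for incompressible ends these models
are provided by \cite{Minsky10,BCM}.

\begin{theorem}[Brock--Canary--Minsky {\cite[Rigidity Theorem]{BCM}}]\label{elt}
Suppose that $G$ has incompressible ends. If an isomorphism from $G$ to a Kleinian
group is induced by an orientation preserving homeomorphism of $S^2$, then it is
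induced by a quasiconformal homeomorphism.
\end{theorem}

\begin{theorem}[Bonk--Kleiner--Merenkov \cite{BKM}]\label{bkm}
A quasisymmetric map from a Schottky set of zero area onto a Schottky set is the
restriction of a M\"obius or anti-M\"obius transformation.
\end{theorem}

We also use the fact that $\Lambda_G$ has zero area if $G$ has incompressible ends
and $\Lambda_G\ne S^2$ \cite{Bonahon,Canary}.

\section{Discs and Clusters}\label{discs}

In this section $G$ is a finitely generated, torsion-free Kleinian group whose limit
set $\Lambda$ is a packing. Let $\Omega=S^2\setminus\Lambda$, and let $H_D$ be the
stabilizer in $G$ of a disc $D$.

\subsection{Contact Points}
By Ahlfors' finiteness theorem \cite{Ahlfors}, there are finitely many $G$-orbits of
discs, and each $D/H_D$ has finite hyperbolic area. A Riemann map extends to the
closure of $D$ and conjugates $H_D$ to a Fuchsian lattice. Both fixed points of a
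loxodromic element lie in every infinite closed invariant set, so this conjugacy
respects the types of elements. It follows that $\partial D$ is the limit set of
$H_D$, and that each $b\in\partial D$ is of one of two kinds.
\begin{itemize}
\item It is {\bf parabolic}. Then its stabilizer in $H_D$ is infinite cyclic and acts
cocompactly on $\partial D\setminus\{b\}$. There are finitely many $H_D$-orbits of
such points.
\item It is {\bf conical}. Then there are distinct $h_k\in H_D$ and points $a'\ne b'$
such that $h_kb\to b'$ and $h_kx\to a'$ for all $x\in S^2\setminus\{b\}$.
\end{itemize}
In the second case the convergence holds at first for
$x\in\partial D\setminus\{b\}$. It extends to $S^2\setminus\{b\}$, along a
subsequence, by the convergence property of M\"obius transformations.

The following argument is familiar from the theory of dynamically quasiconvex
subgroups \cite{Bowditch}.

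\begin{lemma}\label{conical}
Let $H_D$ act on a set $I$, and let $(S_i)_{i\in I}$ be a null family of compact
sets with $S_{hi}=hS_i$. Suppose that $S_i$ has more than one point and that no
loxodromic element of $H_D$ fixes $i$. Then every point of $S_i\cap\partial D$ is
parabolic.
\end{lemma}

\begin{proof}
Suppose that $b\in S_i\cap\partial D$ is conical, with $h_k,a',b'$ as above. Choose
$x\in S_i\setminus\{b\}$. The sets $h_kS_i$ contain $h_kb$ and $h_kx$, so their
diameters are bounded below. After passing to a subsequence, $h_ki=h_1i$ for all $k$.
The distinct elements $g_k=h_1^{-1}h_k$ then fix $i$, and $g_kb$ and $g_kx$ have
different limits. But the stabilizer of $i$ is trivial or cyclic parabolic, so any
sequence of distinct elements in it converges pointwise to a constant.
\end{proof}

The next statement is a special case of a theorem of Maskit \cite{Maskit}.

\begin{cor}\label{contact}
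A contact point $p$ of discs $D$ and $E$ is a parabolic point of $H_D$, and its
stabilizer in $H_D$ preserves $E$. Hence $H_D\cap H_E$ contains a parabolic element,
and $D$ has finitely many $H_D$-orbits of neighbours.
\end{cor}

\begin{proof}
A loxodromic element preserving $D$ and $E$ would have two fixed points in
$\partial D\cap\partial E$. So Lemma \ref{conical} applies to the family of closed
discs and shows that $p$ is parabolic. Its stabilizer in $H_D$ preserves $E$ because
no third disc has $p$ on its boundary.
\end{proof}

\subsection{Reduction to an Invariant Cluster}

\begin{lemma}\label{reduction}
There are only finitely many dense clusters, and the stabilizer of each has finite
index in $G$.
\end{lemma}

\begin{proof}
Let $\CC$ be a dense cluster and $G_\CC$ its stabilizer. An element of $G$ carrying
one disc of $\CC$ to another lies in $G_\CC$. Together with Corollary \ref{contact},
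this shows that $G_\CC$ acts on the connected graph $\CC$ with finitely many orbits of
vertices and edges. The vertex stabilizers $H_D$ are finitely generated, so $G_\CC$
is finitely generated. Its limit set contains $\partial D$ for every $D\in\CC$, and
so equals $\Lambda$. By Ahlfors' theorem $\Omega/G_\CC$ has finite area. This area is
$[G:G_\CC]$ times that of $\Omega/G$, so the index is finite. Finally, there are
finitely many $G$-orbits of clusters, and we have shown that the orbit of a dense
cluster is finite.
\end{proof}

\begin{lemma}\label{incompressible}
If $G$ preserves a cluster $\CC$, then $G$ has incompressible ends.
\end{lemma}

\begin{proof}
Let $G$ act on the Bass--Serre tree of a free product decomposition in which every
parabolic element is conjugate into a factor. The fundamental group of a surface of
finite type has no free decomposition relative to its peripheral subgroups. So each
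$H_D$ fixes a vertex, which is unique because edge stabilizers are trivial. By
Corollary \ref{contact}, adjacent discs give the same vertex. Hence all discs of
$\CC$ give the same vertex, and $G$ fixes it. The decomposition is therefore trivial.
\end{proof}

\noindent{\bf Standing Assumption:} From now until Section \ref{general}, $G$ is
finitely generated and torsion-free, $\Lambda$ is a packing, and $G$ preserves a
dense cluster $\CC$. We write $d$ for the graph distance in $\CC$. Since $\Lambda$ is
not a single curve, $\CC$ has more than one vertex. So each $D\in\CC$ has a contact
point, and its contact points are dense in $\partial D$.

\section{Shadows}\label{shadows}

\subsection{Chains of Discs}
Let $G_0$ and $\phi$ be given by Theorem \ref{ct}, which applies by Lemma
\ref{incompressible}. For $D\in\CC$, let $L_D$ be the limit set of the subgroup of
$G_0$ corresponding to $H_D$. The limit set of a non-elementary group is its unique
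minimal closed invariant set, so $\phi(L_D)=\partial D$. By Corollary \ref{contact},
$L_D\cap L_E\ne\emptyset$ when $D$ and $E$ are adjacent.

\begin{lemma}\label{decay}
For each $D_0\in\CC$ there is a constant $A$ such that
\[
\diam L_E\le A\,\bigl(1+d(D_0,E)\bigr)^{-2}\qquad\text{for all }E\in\CC .
\]
\end{lemma}

\begin{proof}
It suffices to consider the discs $E$ in the orbit of one disc $D$. Let $H<G_0$
correspond to $H_D$. This is a finitely generated subgroup of a geometrically finite
group with non-empty domain of discontinuity, so it is geometrically finite by a
theorem of Thurston \cite{Morgan}. Let $W$ and $W_0$ be the convex hulls in
$\mathbb H^3$ of $L_D$ and $\Lambda_{G_0}$. Let $\rho$ be the hyperbolic metric. We
may assume that the centre $o$ of the ball model lies in $W_0$.

We claim that there is a constant $c$ such that
\begin{equation}\label{nearest}
\rho(x,Ho)\le\rho(x,W)+c\qquad\text{for all }x\in G_0o .
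\end{equation}
Choose a $G_0$-invariant family of disjoint horoballs at the parabolic points of
$G_0$, missing $G_0o$. Let $y$ be the point of $W$ nearest to $x$. The group $H$ acts
cocompactly on the part of $W$ outside the horoballs at its own parabolic points. If
$y$ lies in that part, it is within bounded distance of $Ho$.

Otherwise the segment $[x,y]\subset W_0$ enters the horoball at a parabolic point $b$
of $H$, at some point $z$. The stabilizer of $b$ in $G_0$ acts cocompactly on the
intersection of $W_0$ with the horosphere. It meets $H$ in a subgroup of finite
index, because the corresponding parabolic subgroup of $G$ permutes the at most two
discs having its fixed point on their boundary. There are finitely many $H$-orbits of
such points $b$, so $z$ is within bounded distance of $Ho$. Since
$\rho(x,z)\le\rho(x,y)$, this proves \eqref{nearest}.

Now let $E=gD$, and apply \eqref{nearest} to $x=g_0^{-1}o$. Changing $g$ within its
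coset $gH_D$, we may assume that $\rho(o,g_0o)\le\rho(o,g_0W)+c$. A geodesic at
distance $r$ from $o$ has endpoints at chordal distance $2/\cosh r$. Hence
\[
\diam L_E\le 4e^{-\rho(o,g_0W)}\le 4e^{c}e^{-\rho(o,g_0o)} .
\]
Let $|g|$ denote word length for a fixed finite generating set. Floyd \cite{Floyd}
showed that in a geometrically finite group
$\rho(o,g_0o)\ge 2\log(1+|g|)-k$ for a constant $k$. On the other hand $G$ acts
isometrically on the connected graph $\CC$, so $1+d(D_0,gD)$ is at most a constant
times $1+|g|$. The lemma follows.
\end{proof}

\begin{cor}\label{tails}
Given $D_0\in\CC$ and $\epsilon>0$, there is $R$ with the following property. If
$E_1,\dots,E_n$ is a path in $\CC$ with $d(D_0,E_j)\ge j$ for all $j$, then
$\bigcup_{j>R}\partial E_j$ has diameter at most $\epsilon$.
\end{cor}

\begin{proof}
Consecutive sets $L_{E_j}$ meet, so $\bigcup_{j>R}L_{E_j}$ has diameter at most
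$A\sum_{j>R}j^{-2}\le A/R$. Now use the uniform continuity of $\phi$.
\end{proof}

\subsection{Constructing Shadows}
A {\bf base} $B$ is either a single disc of $\CC$ or a pair of adjacent discs. Let
$\partial B$ be the union of the boundaries of its discs, and let $N(B)$ be the set
of discs $E\in\CC$ with $d(B,E)=1$.

\begin{defn}
A path $E_1,\dots,E_n$ in $\CC$ is {\bf outgoing} from $B$ if $d(B,E_j)=j$ for all
$j$. For $E\in N(B)$, the {\bf shadow} $S_B(E)$ is the closure of the union of the
curves $\partial E_j$ over all outgoing paths with $E_1=E$.
\end{defn}

A shadow is a continuum in $\Lambda$ that contains $\partial E$ and meets
$\partial B$. The definition makes no reference to $G$. So if $f$ is a homeomorphism
of $\Lambda$ preserving $\CC$, then $f(S_B(E))=S_{fB}(fE)$.

\begin{prop}\label{null}
For each base $B$, the family $(S_B(E))_{E\in N(B)}$ is null. The shadows and
$\partial B$ together cover $\Lambda$.
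\end{prop}

\begin{proof}
Suppose that infinitely many shadows have diameter greater than $2\epsilon$. Then
there are outgoing paths $\alpha_k$, with pairwise distinct first terms, such that
the union of the boundary curves along each $\alpha_k$ has diameter greater than
$\epsilon$. Take $R$ from Corollary \ref{tails} for a disc $D_0\in B$ and the number
$\epsilon/2$. One of the first $R$ curves of each $\alpha_k$ must have diameter
greater than $\epsilon/2R$. Only finitely many discs are this large. So there are an
index $j$ and a disc $F$ such that $F$ is the $j$-th term of infinitely many
$\alpha_k$.

Choose $j$ as small as possible, and keep only these paths. We have $j\ge2$, since
the first terms are distinct. For $i<j$, no disc occurs infinitely often as the
$i$-th term, so the diameters of the $i$-th terms tend to zero. Thus $\partial F$ is
joined to $\partial B$ by chains of $j-1$ arbitrarily small curves. It follows that
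$\partial F$ meets $\partial B$. This contradicts $d(B,F)=j\ge2$.

Since the shadows form a null family and all meet $\partial B$, their union with
$\partial B$ is closed. This union contains the boundary of every disc of $\CC$. As
$\CC$ is dense, it is all of $\Lambda$.
\end{proof}

\section{Homeomorphisms of the Limit Set}\label{rigidity}

Let $\HH$ be the group of orientation preserving homeomorphisms of $\Lambda$ that
preserve $\CC$. It contains $G$.

\subsection{A Single Disc}
Fix $D\in\CC$ and take $B=\{D\}$. If $p\in\partial D$ is the contact point of $D$
with a disc $E$, put
\[
S(p)=S_B(E),\qquad T(p)=S(p)\cap\partial D .
\]
Thus $p\in T(p)$. The set $T(p)$ may contain other points, since an infinite chain of
discs may converge to a point of $\partial D$.

\begin{defn}
The graph $\Gamma_D$ has as its vertex set the union of the sets $T(p)$, over all
contact points $p\in\partial D$. A contact point $p$ is joined by an edge to
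\begin{enumerate}
\item[(I)] each point of $T(p)\setminus\{p\}$, and
\item[(II)] each contact point $q\in\partial D$ such that
$S(p)\cap S(q)\ne\emptyset$ and $T(p)\cap T(q)=\emptyset$.
\end{enumerate}
There are no other edges.
\end{defn}

The last condition in (II) is there to keep the number of orbits of edges finite:
infinitely many shadows may reach the same point of $\partial D$. Each $f\in\HH$
induces an isomorphism $\Gamma_D\to\Gamma_{fD}$.

\begin{prop}\label{graph}
The graph $\Gamma_D$ is connected, its vertices are parabolic points of $H_D$, and
it has finitely many $H_D$-orbits of edges.
\end{prop}

\begin{proof}
{\bf Step 1: Connectedness.} By Proposition \ref{null}, the non-empty sets
$S(p)\setminus\partial D$ form a locally finite closed cover of
$\Lambda\setminus\partial D$. This space is connected by Lemma \ref{plane}. So any
two contact points are joined by a finite sequence of distinct contact points in
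which consecutive shadows meet. Let $p,q$ be consecutive. If
$T(p)\cap T(q)=\emptyset$, they are joined by an edge of type (II). Otherwise a point
of $T(p)\cap T(q)$ is equal or adjacent to each of them. Since every vertex is equal
or adjacent to a contact point, $\Gamma_D$ is connected.

\smallskip
\noindent{\bf Step 2: Vertices.} The stabilizer in $H_D$ of a contact point $p$ is
parabolic by Corollary \ref{contact}. Lemma \ref{conical}, applied to the family of
shadows, shows that every point of $T(p)$ is parabolic.

\smallskip
\noindent{\bf Step 3: Edges.} There are finitely many orbits of contact points $p$,
and the stabilizer of $p$ acts cocompactly on $\partial D\setminus\{p\}$. So it is
enough to show that the points assigned to $p$ in (I) and (II) do not accumulate in
$\partial D\setminus\{p\}$.

Suppose that distinct such points $v_k$ converge to $b\ne p$. We may assume that they
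are all of the same type and differ from $b$. First note that $b\in T(p)$. For type
(I) this holds because $T(p)$ is closed. For type (II) it holds because the shadows
$S(v_k)$ meet $S(p)$ and, by Proposition \ref{null}, shrink to $b$.

By Step 2 the stabilizer of $b$ in $H_D$ is generated by a parabolic element $\tau$.
Choose $n_k$ so that the points $w_k=\tau^{n_k}v_k$ lie in a fixed compact subset of
$\partial D\setminus\{b\}$. Then $|n_k|\to\infty$. After passing to a subsequence,
the contact points $p_k=\tau^{n_k}p$ are distinct and converge to $b$. Hence the
shadows $S(p_k)$ shrink to $b$.

For type (I) we have $w_k\in S(p_k)$, which is impossible for large $k$. For type
(II), the shadow $S(w_k)$ contains $w_k$ and meets $S(p_k)$, so its diameter is
bounded below. By Proposition \ref{null} we may assume that $w_k=w$ for all $k$. The
closed set $S(w)$ meets every $S(p_k)$, so it contains $b$. Applying $\tau^{-n_k}$
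gives $b\in S(v_k)$. Thus $b\in T(p)\cap T(v_k)$, contrary to (II).
\end{proof}

\begin{cor}\label{onedisc}
Suppose that $f\in\HH$ preserves $D$ and fixes a vertex $v$ of $\Gamma_D$ and one
other point of $\partial D$. Then $f$ is the identity on $\partial D$.
\end{cor}

\begin{proof}
The graph $\Gamma_D$ is connected and has more than one vertex. By Proposition
\ref{graph}, the neighbours of any vertex $u$ therefore form a non-empty finite union
of orbits of the parabolic stabilizer of $u$. So they form a discrete subset of the
line $\partial D\setminus\{u\}$, unbounded in both directions and ordered like $\Z$.

The map $f$ preserves the orientation of $\partial D$. If it fixes $u$, it acts on the
neighbours of $u$ by a shift, and a non-zero shift would leave it with no fixed point
on the line. So if $f$ fixes $u$ and one other point of $\partial D$, it fixes all
neighbours of $u$. Apply this to $v$, and then inductively along paths in $\Gamma_D$.
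We find that $f$ fixes every vertex, and the vertices are dense in $\partial D$.
\end{proof}

\subsection{Crossing a Contact Point}
We must rule out a homeomorphism that is the identity on the boundary of one disc
and acts as a shift on that of an adjacent disc. For this we use the shadows of the
pair.

\begin{prop}\label{crossing}
Let $D,D'\in\CC$ be adjacent. If $f\in\HH$ is the identity on $\partial D$, then it is
the identity on $\partial D'$.
\end{prop}

\begin{proof}
Let $p$ be the contact point and $B=\{D,D'\}$. The map $f$ preserves $D$ and fixes
$p$, so it preserves $D'$. By Corollary \ref{onedisc}, it suffices to find a fixed
point of $f$ in $\partial D'\setminus\{p\}$.

By Corollary \ref{contact} we may normalize so that $p=\infty$ and $\tau(z)=z+1$ lies
in $H_D\cap H_{D'}$. The curves $\partial D\setminus\{\infty\}$ and
$\partial D'\setminus\{\infty\}$ are periodic under $\tau$, so each of $D,D'$ contains
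an upper or a lower half-plane. The two discs are disjoint. Hence
$\Lambda\setminus\{\infty\}$ lies in a horizontal strip.

\smallskip
\noindent{\bf Step 1: Each shadow $S_B(E)$ is bounded in $\C$.} Only $D$ and $D'$
have $\infty$ on their boundary. So the union $U$ of the curves in the definition of
$S_B(E)$ is a connected subset of the strip. If $U$ were unbounded, its projection to
$\R$ would contain a half-line. Then $\tau^nU$ would meet the imaginary axis, inside
the strip, for infinitely many $n$. But the discs $\tau^nE$ are distinct and tend to
$\infty$ as $|n|\to\infty$. The shadows $S_B(\tau^nE)$ would therefore not form a null
family, contrary to Proposition \ref{null}.

\smallskip
\noindent{\bf Step 2: The two sides meet.} Let $X$ be the union of $\partial D$ and
the shadows $S_B(E)$ for which $E$ is adjacent to $D$. Define $X'$ in the same way for
$D'$. By Proposition \ref{null}, these sets are closed and cover $\Lambda$. Since
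$\Lambda\setminus\{p\}$ is connected, there is a point $x\in X\cap X'$ other than $p$.

If $x\in\partial D$, put $K=\{x\}$. Otherwise let $K$ be a shadow $S_B(E)$ that
contains $x$, with $E$ adjacent to $D$. In that case $f$ fixes the contact point of
$D$ and $E$, so it preserves $E$. In both cases $K$ is a compact subset of $\C$ with
$x\in K$ and $f(K)=K$.

\smallskip
\noindent{\bf Step 3: A fixed point.} Let $Z\subset\partial D'\setminus\{p\}$ consist
of $K\cap\partial D'$ together with the contact points of $D'$ with those discs
$E'\in N(B)$ whose shadows meet $K$. Then $f(Z)=Z$, and $Z$ is non-empty because
$x\in X'$. It is also bounded. Otherwise infinitely many shadows would meet $K$ and
contain points tending to $\infty$, contrary to Proposition \ref{null}. Since $f$
preserves the order of the line $\partial D'\setminus\{p\}$, it fixes the supremum of
$Z$.
\end{proof}

\subsection{Finitely Generated Kleinian Groups}\label{general}
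We now drop the standing assumption.

\begin{theorem}[Topological Rigidity]\label{index}
Let $G$ be a finitely generated Kleinian group whose limit set $\Lambda$ is
homeomorphic to a chained Schottky set. Then $G$ has finite index in
$\Homeo(\Lambda)$.
\end{theorem}

\begin{proof}
By Selberg's lemma and Lemma \ref{reduction}, we may pass to a subgroup of finite
index that is torsion-free and preserves a dense cluster $\CC$. This does not change
$\Lambda$. Homeomorphisms permute the finitely many dense clusters, so $\HH$ has
finite index in $\Homeo(\Lambda)$.

Call $(D,v,w)$ a {\bf flag} if $D\in\CC$ and $v,w$ are adjacent vertices of
$\Gamma_D$. The group $\HH$ acts on the non-empty set of flags. Suppose that $f\in\HH$
fixes a flag $(D,v,w)$. By Corollary \ref{onedisc}, it is the identity on
$\partial D$. By Proposition \ref{crossing}, it is the identity on the boundary of
every disc of $\CC$, and so on $\Lambda$ by density. Thus $\HH$ acts freely on flags.

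By Proposition \ref{graph}, $G$ has finitely many orbits of flags. The cosets of $G$
in $\HH$ correspond bijectively to the $G$-orbits in one $\HH$-orbit, so there are
finitely many of them.
\end{proof}

\begin{theorem}\label{main}
Let $G,G'$ be finitely generated Kleinian groups, with $\Lambda_G$ homeomorphic to a
chained Schottky set. Let $f:\Lambda_G\to\Lambda_{G'}$ be a homeomorphism.
\begin{enumerate}
\item $f$ conjugates a finite index subgroup of $G$ to a finite index subgroup of
$G'$.
\item $f$ extends to a quasiconformal or anti-quasiconformal homeomorphism of $S^2$.
\item If $\Lambda_G$ and $\Lambda_{G'}$ are Schottky sets, then $f$ is the restriction
of a M\"obius or anti-M\"obius transformation.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{index} applies to both groups. So $G$ and $f^{-1}G'f$ have finite index
in $\Homeo(\Lambda_G)$, and their intersection has finite index in each. This proves
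(1).

Choose a torsion-free subgroup $G_1$ of finite index in this intersection that
preserves a dense cluster. It has incompressible ends by Lemma \ref{incompressible}.
Replacing $G'$ by its complex conjugate if necessary, assume that $f$ preserves
orientation. Extend $f$ over each disc by the Douady--Earle extension \cite{DE} of its
boundary values, transported by Riemann maps. As noted after Lemma \ref{plane}, the
result is a homeomorphism of $S^2$. The Douady--Earle extension is conformally
natural, so this homeomorphism conjugates $G_1$ to a subgroup of $G'$.

By Theorem \ref{elt}, a quasiconformal map induces the same isomorphism. It agrees
with $f$ at the attracting fixed points of loxodromic elements, and hence on
$\Lambda_G$. This proves (2). Finally, quasiconformal homeomorphisms of $S^2$ are
quasisymmetric and $\Lambda_G=\Lambda_{G_1}$ has zero area. So (3) follows from
Theorem \ref{bkm}.
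\end{proof}

Geometric finiteness is preserved by quasiconformal conjugacy and by passing to or
from subgroups of finite index. We obtain the following.

\begin{cor}
If $G$ is as in Theorem \ref{index} and is geometrically infinite, then $\Lambda_G$
is not homeomorphic to the limit set of any geometrically finite Kleinian group.
\end{cor}

\section{Applications}\label{applications}

\subsection{Surface Groups}
Let $\Sigma$ be an orientable hyperbolic surface of finite type, other than the
thrice-punctured sphere, and fix a pants decomposition $P$ of $\Sigma$. Let $\lambda$
be a minimal filling lamination that supports a transverse measure. There is a
discrete faithful representation of $\pi_1(\Sigma)$, with the punctures parabolic,
such that the curves of $P$ are pinched on one side and the other side is degenerate
with ending lamination $\lambda$ \cite{Ohshika}. Its conformal boundary is the union of
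the thrice-punctured spheres of $\Sigma\setminus P$. Denote its image by
$G(P,\lambda)$ and its limit set by $\Lambda(P,\lambda)$.

\begin{theorem}\label{surfaces}
Each $G(P,\lambda)$ is virtually topologically rigid. Each homeomorphism type occurs
as $\Lambda(P,\lambda)$ for at most countably many $\lambda$. Hence the spaces
$\Lambda(P,\lambda)$ have continuum many homeomorphism types.
\end{theorem}

\begin{proof}
The components of the domain of discontinuity correspond to the lifts of the pairs of
pants to the universal cover of $\Sigma$. The stabilizer of each is a
thrice-punctured sphere group, hence is Fuchsian, and the boundary of the component
is the limit set of its stabilizer. So the components are round discs. Adjacent pairs
of pants give discs that share a parabolic fixed point. The nerve is therefore
connected, and $\Lambda(P,\lambda)$ is a chained Schottky set. Theorem \ref{index}
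gives the first assertion.

Fix $\lambda$. The group $\Homeo(\Lambda(P,\lambda))$ is countable, so there are only
countably many homomorphisms from $\pi_1(\Sigma)$ to it. If $\Lambda(P,\lambda')$ is
homeomorphic to $\Lambda(P,\lambda)$, then by Theorem \ref{main}(3) the representation
defining $G(P,\lambda')$ is conjugate to one of these by an isometry of
$\mathbb H^3$. Its conjugacy class determines the ending lamination $\lambda'$. So
there are only countably many such $\lambda'$. There are continuum many choices of
$\lambda$, and the last assertion follows.
\end{proof}

\subsection{The Maskit Slice}
For the once-punctured torus we can be exact. For $\Im\mu>0$ put
\[
a(z)=z+2,\qquad b_\mu(z)=\mu+\frac1z,\qquad G_\mu=\langle a,b_\mu\rangle .
\]
Let $\DD$ be the set of boundary points of the Maskit slice that are not cusps. We
recall the following from \cite{KS,Minsky99}. For $\mu\in\DD$, the group $G_\mu$ is
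discrete and free on $a,b_\mu$, and is one of the groups $G(P,\lambda)$. Its discs are
the images of the lower half-plane $D$, whose stabilizer is the level two congruence
group $\Gamma(2)=\langle a,b_\mu^{-1}ab_\mu\rangle$. The slope of the ending
lamination gives a bijection $\nu:\DD\to\R\setminus\mathbb Q$, which may be
normalized so that $\nu(\mu+2)=\nu(\mu)+1$ and $\nu(-\bar\mu)=-\nu(\mu)$.

The involution $\iota_\mu(z)=\mu-z$ conjugates $a$ and $b_\mu$ to their inverses. So
it preserves the limit set $\Lambda_\mu$. It exchanges $D$ with the disc
$b_\mu D=\{\Im z>\Im\mu\}$.

\begin{theorem}\label{maskit}
For $\mu,\mu'\in\DD$, the spaces $\Lambda_\mu$ and $\Lambda_{\mu'}$ are homeomorphic
if and only if $\nu(\mu')\equiv\pm\nu(\mu)\pmod1$. Moreover
$\Homeo(\Lambda_\mu)=\langle G_\mu,\iota_\mu\rangle$.
\end{theorem}

\begin{proof}
We have $G_{\mu+2}=G_\mu$, and $z\mapsto-\bar z$ conjugates $G_\mu$ to
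$G_{-\bar\mu}$. So the condition is sufficient.

For the converse we first identify the nerve. The group $G_\mu$ is an HNN extension
of $\Gamma(2)$ with stable letter $b_\mu$, and the discs are the vertices of its
Bass--Serre tree. The edges at a vertex have as stabilizers the stabilizers of
distinct parabolic points. So two vertex stabilizers intersect non-trivially exactly
when the vertices are adjacent. By Corollary \ref{contact}, the nerve is this tree.

It follows that $G_\mu$ is transitive on the edges of the nerve, and that the
neighbours of $D$ are the $\Gamma(2)$-translates of $b_\mu D$ and $b_\mu^{-1}D$. The
latter disc is the image of the former under $z\mapsto-1/z$. Hence the bounded
neighbours of $D$ touch $\R$ at the reduced fractions $r/s$ with $rs$ even, and the
one at $r/s$ has Euclidean diameter $1/(s^2\Im\mu)$. The largest of them touch $\R$
exactly at $2\Z$. Applying $\iota_\mu$, the largest bounded neighbours of $b_\mu D$
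touch it exactly at $\mu+2\Z$.

Now let $f:\Lambda_\mu\to\Lambda_{\mu'}$ be a homeomorphism. By Theorem \ref{main}, it
is M\"obius or anti-M\"obius. Suppose first that it is M\"obius. After composing with
an element of $\langle G_{\mu'},\iota_{\mu'}\rangle$, we may assume that $f(D)=D$ and
$f(b_\mu D)=b_{\mu'}D$. Then $f(z)=\alpha z+\beta$ with $\alpha>0$ and $\beta\in\R$.
It carries largest bounded neighbours of $D$ to largest bounded neighbours of $D$, so
$f(2\Z)=2\Z$. Thus $f$ is a power of $a$. Considering the largest bounded neighbours
of the upper discs now gives $\mu'\in\mu+2\Z$. Hence
$\nu(\mu')\equiv\nu(\mu)\pmod 1$. When $\mu'=\mu$, this argument also shows that the
original map $f$ lies in $\langle G_\mu,\iota_\mu\rangle$.

If $f$ is anti-M\"obius, compose it with $z\mapsto-\bar z$ and apply the first case to
get $\nu(\mu')\equiv-\nu(\mu)\pmod1$. This cannot happen for $\mu'=\mu$, because
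$\nu(\mu)$ is irrational.
\end{proof}

\smallskip
\noindent{\bf Problem:} Let $G$ be finitely generated and geometrically infinite, and
suppose that $\Lambda_G$ is a Schottky set that contains no carpet and has no dense
cluster. Is $G$ virtually topologically rigid? The theorem of Ha\"issinsky and Luo
suggests that it is. One would need shadows for chains of clusters whose closures
touch, in place of chains of discs.

\end{document}
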